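# The adaptivity gap of ProbeMax lies between 1.287 and 1.343

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ProbeMax one may observe $k$ out of $n$ independent nonnegative random variables and receives the largest value observed. The best known upper bound on the ratio between the adaptive and non-adaptive optima was $e/(e-1)\approx1.582$. We show that the non-adaptive greedy algorithm earns at least $0.745$ times the adaptive optimum, for every $k$ and arbitrary distributions. The ratio is therefore below $1.3423$. The proof is a lossless reduction to the order-selection prophet inequality. By a separate, self-contained argument, we show that the worst-case ratio converges as $k\to\infty$, characterize the limit exactly, and place it between $1.287$ and $1.305$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent nonnegative random variables with finite means, and let $1\le k\le n$. Put
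$$f(T)=\mathbb E\max_{i\in T}X_i,\qquad \mathrm{STAT}=\max_{|T|=k}f(T),$$
where an empty maximum is $0$. Let $\mathrm{ADAPT}$ be the largest expected maximum of a policy that probes at most $k$ variables, choosing each probe after seeing the earlier values. The *adaptivity gap* $\gamma_k$ is the supremum of $\mathrm{ADAPT}/\mathrm{STAT}$ over all instances with $k$ probes.

For a random variable $X$ and $t\ge0$, write $F_X(t)=\Pr[X\le t]$ and $G_X(t)=\mathbb E(X-t)^+$. We abbreviate $F_{X_i},G_{X_i}$ to $F_i,G_i$.

### Previous results

Asadpour and Nazerzadeh [1] proved the upper bound $e/(e-1)$ in the more general setting of stochastic submodular maximization. Gallego and Segev [6] gave deterministic constructions with ratio $2+\varepsilon$ for general variables and $e/(e-1)$ for continuous ones. Epstein and Ma [4] obtained $e/(e-1)$ constructively for finitely supported variables.

Approximation schemes exist for $\mathrm{ADAPT}$ and for $\mathrm{STAT}$ separately [5, 11], but they do not bound the ratio. To my knowledge, no upper bound below $e/(e-1)$ was known for general $k$, even non-constructively. The example showing that [1] is tight uses a different objective function.

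### The external theorem we use

For independent nonnegative $Y_1,\dots,Y_k$ with finite means and a permutation $\pi$, set
$$r_0=0,\qquad r_j=\mathbb E\max(r_{j-1},Y_{\pi(j)})=r_{j-1}+G_{Y_{\pi(j)}}(r_{j-1}).\tag{1}$$
Then $r_k$ is the optimal stopping value when the variables are inspected in the order $\pi(k),\dots,\pi(1)$. Let $\Gamma_k$ be the largest constant such that $\max_\pi r_k\ge\Gamma_k\,\mathbb E\max_jY_j$ always holds.

**Order-selection prophet inequality.** For every $k$:

- $\Gamma_k\ge0.7258$ (Bubna and Chiplunkar [2, Theorem 1]);
- $\Gamma_k\ge0.745$ (Peng and Tang [10, Theorem 6.1], with a computer-assisted proof).

Those algorithms draw their order independently of the values, so some fixed order does at least as well.

### New results

For $\delta\ge0$, the *$\delta$-greedy algorithm* starts from $S_0=\emptyset$. For $j=0,\dots,k-1$ it sets $S_{j+1}=S_j+g$, where $g\notin S_j$ satisfies
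$$f(S_j+g)\ge\max_{i\notin S_j}f(S_j+i)-\delta .$$

**Theorem 1.** On every instance, the $\delta$-greedy set satisfies
$$f(S_k)\ge\Gamma_k\cdot\mathrm{ADAPT}-k\delta .$$
Hence $\gamma_k\le1/\Gamma_k<1.3423$ for every $k$. Given oracles for $F_i$ and $G_i$, as used in [6], a $k$-set of value at least $(0.745-\varepsilon)\,\mathrm{ADAPT}$ can be found deterministically in time $\mathrm{poly}(n,1/\varepsilon)$.

Using [2] in place of the preprint [10] gives $\gamma_k<1.378$.

**Theorem 2.** Let $\alpha^*$ be the constant defined by the extremal problem in Section 3. Then
$$\lim_{k\to\infty}\gamma_k=\frac1{\alpha^*},\qquad \gamma_k\le\frac1{\alpha^*}+O\!\left(\sqrt{\frac{\log k}{k}}\right),\qquad 1.287<\frac1{\alpha^*}\le\frac{30}{23}<1.305 .$$

Theorem 2 does not use any prophet inequality, and it goes beyond what stopping rules can achieve. The guarantees in [4, 6] come from policies that accept or reject each value on the spot. As $k\to\infty$, no such policy can guarantee a ratio below $1.341$, because of i.i.d. instances with $n=k$ [8].

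Together, the theorems give $1.287<\sup_k\gamma_k<1.3423$.

## 2. Proof of Theorem 1

For independent nonnegative $X$ and $Z$,
$$\mathbb E\max(X,Z)=\mathbb EZ+\mathbb E\,G_X(Z).\tag{2}$$
Write $X\preceq Y$ if $G_X\le G_Y$ on $[0,\infty)$. This is the usual increasing convex order. By (2), replacing one member of an independent family by a $\preceq$-larger one does not decrease the expected maximum.

Fix a set $S\subseteq[n]$ of size $k$. For $\ell\in S$, define the *envelope* $Y_\ell$ by
$$G_{Y_\ell}(t)=\max\{G_i(t):\ i=\ell\ \text{ or }\ i\notin S\}.\tag{3}$$
The right side is convex, nonincreasing and 1-Lipschitz, and it tends to $0$. So minus its right derivative is the tail function of a nonnegative variable satisfying (3). We take the envelopes to be independent.

We show that the expected maximum of the envelopes bounds $\mathrm{ADAPT}$ for any $S$. We then show that the greedy set does at least as well as every stopping rule on its own envelopes.

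### 2.1 An upper bound on adaptive policies

As in the min-max bound of [6], we rank the variables by $G_i(t)$. Here we use the rankings at all levels $t$ at once.

**Lemma 3.** For every $k$-set $S$, we have $\mathrm{ADAPT}\le\mathbb E\max_{\ell\in S}Y_\ell$.

*Proof.* First assume that all supports are finite. Then $G_i$ is continuous and piecewise affine, has right derivative $F_i-1$, and vanishes for large $t$. Cut $[0,\infty)$ into finitely many intervals, called cells, so that inside each cell every $G_i$ is affine and every $G_i-G_j$ has constant sign (possibly zero).

For $T\subseteq[n]$ and $0\le\kappa\le|T|$, call a $\kappa$-subset $K\subseteq T$ *top at $t$* if it maximizes $\sum_{i\in K}G_i(t)$. Denote this maximum by $\Sigma_{T,\kappa}(t)$, and put
$$P_{T,\kappa}(t)=\max\Big\{\prod_{i\in K}F_i(t):\ K\text{ is top at }t\Big\}.$$

*Step 1: $P=P_{T,\kappa}$ is nondecreasing and right-continuous.* Inside a cell, tied variables have the same slope and hence the same $F_i$. So all top sets give the same product, and $P$ is constant there.

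Let $t$ be an endpoint of a cell. A top set just to the right of $t$ is a top set at $t$ in which ties are broken in favour of larger $F_i(t)$. Thus $P(t+)=P(t)$. A top set just to the left of $t$ is top at $t$ by continuity, and $F_i(t-)\le F_i(t)$. Thus $P(t-)\le P(t)$.

*Step 2: a bound on the dynamic program.* Let $V(r,T,\kappa)$ be the optimal value when the current maximum is $r$, the unprobed set is $T$, and $\kappa$ probes remain. We claim that
$$V(r,T,\kappa)\le r+\int_r^\infty\big(1-P_{T,\kappa}(t)\big)\,dt.\tag{4}$$
This is clear for $\kappa=0$. For $\kappa\ge1$, suppose that $i$ is probed next, and put $Q=P_{T-i,\kappa-1}$. By induction, the resulting value is at most
$$\mathbb E\Big[\max(r,X_i)+\int_{\max(r,X_i)}^\infty(1-Q)\,dt\Big]=r+\int_r^\infty(1-F_iQ)\,dt .$$
The function $D=\Sigma_{T,\kappa}-\Sigma_{T-i,\kappa-1}-G_i$ is continuous and nonnegative, and it vanishes for large $t$. Inside a cell, a top $(\kappa-1)$-subset of $T-i$ extends to a top $\kappa$-subset of $T$ by adding one element $j$, possibly $j=i$. On that cell, $D=G_j-G_i$ and $P_{T,\kappa}=F_jQ$. Hence $P_{T,\kappa}-F_iQ=QD'$. Integration by parts and Step 1 give
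$$\int_r^\infty(P_{T,\kappa}-F_iQ)\,dt=-Q(r)D(r)-\int_{(r,\infty)}D\,dQ\le0 .$$
This proves (4).

*Step 3: passing to the envelopes.* Replace each variable outside $S$ by $k$ independent copies. This does not decrease $\mathrm{ADAPT}$. Inside a cell, we obtain a top $k$-set of the enlarged instance as follows. Keep every $\ell\in S$ whose $G_\ell$ is at least as large as all the outside ones. Replace each other $\ell\in S$ by a copy of the best outside variable.

By (3), the corresponding product is $\prod_{\ell\in S}F_{Y_\ell}(t)$. So (4) gives
$$\mathrm{ADAPT}\le\int_0^\infty\Big(1-\prod_{\ell\in S}F_{Y_\ell}(t)\Big)dt=\mathbb E\max_{\ell\in S}Y_\ell .$$

*Step 4: general distributions.* Round each $X_i$ down to a finitely supported $X_i'$ with $\mathbb E(X_i-X_i')\le\varepsilon$. Any policy for $X$ can be simulated on $X'$ by sampling $X_i$ conditionally on $X_i'$. So $\mathrm{ADAPT}$ decreases by at most $n\varepsilon$. Each $G_{Y_\ell}$ changes uniformly by at most $\varepsilon$, so by (2) the expected maximum of the envelopes changes by at most $k\varepsilon$. Let $\varepsilon\to0$. ∎

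### 2.2 Greedy dominates two-point variables

A *coin with value $v$* is a random variable taking values in $\{0,v\}$. Chade and Smith [3] proved that greedy is optimal when all the variables are coins. The next lemma extends that fact. It matters that labels outside the greedy set may be repeated.

**Lemma 4.** Let $S=S_k$ be a $\delta$-greedy set. Let $B_1,\dots,B_k$ be independent coins with labels $i_1,\dots,i_k\in[n]$ such that $B_j\preceq X_{i_j}$. Suppose that each element of $S$ occurs as a label at most once. Then
$$f(S)\ge\mathbb E\max_jB_j-k\delta .$$

*Proof.* Take the coins independent of the $X_i$, and put $M_j=\max_{i\in S_j}X_i$. We delete one coin at each greedy step. After $j$ steps we keep a collection $O_j$ of $k-j$ coins, none of which has a label in $S_j$. Let $H_j$ be the expected maximum of $M_j$ and the coins in $O_j$. Since $H_0=\mathbb E\max_jB_j$ and $H_k=f(S)$, it suffices to ensure that $H_{j+1}\ge H_j-\delta$.

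Let $S_{j+1}=S_j+g$. If $g$ labels a coin of $O_j$, delete that coin, which is unique. Then $H_{j+1}\ge H_j$ by (2).

Otherwise, delete a coin $B\in O_j$ of smallest value, and let $i\notin S_j$ be its label. Let $C$ be the maximum of the remaining coins, and put $u(x)=\mathbb E\max(M_j,x)$. Whenever $C>0$ we have $C\ge B$. Therefore
$$H_j=\mathbb E[u(C);\,C>0]+\Pr[C=0]\,\mathbb Eu(B),$$
$$H_{j+1}\ge\mathbb E[u(C);\,C>0]+\Pr[C=0]\,\mathbb Eu(X_g).$$
Finally, (2) and the greedy rule give
$$\mathbb Eu(B)\le f(S_j+i)\le f(S_j+g)+\delta=\mathbb Eu(X_g)+\delta .\qquad∎$$

### 2.3 Completing the proof

Form the envelopes (3) of the greedy set $S=S_k$. By Lemma 3 and the definition of $\Gamma_k$, there is an ordering $\pi(1),\dots,\pi(k)$ of $S$ for which (1) gives $r_k\ge\Gamma_k\,\mathrm{ADAPT}$.

For each $j$, choose an index $i_j$ attaining the maximum in (3) for $\ell=\pi(j)$ and $t=r_{j-1}$. Either $i_j=\pi(j)$ or $i_j\notin S$, so no element of $S$ is chosen twice.

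Let $E_j$ be the event $X_{i_j}>r_{j-1}$. Let $B_1,\dots,B_k$ be independent coins, where $B_j$ equals $\mathbb E[X_{i_j}\mid E_j]$ with probability $\Pr[E_j]$ and is zero otherwise. For $t\ge0$,
$$G_{B_j}(t)=\big(\mathbb E[X_{i_j}-t;\,E_j]\big)^+\le G_{i_j}(t),$$
with equality at $t=r_{j-1}$. Thus $B_j\preceq X_{i_j}$. By Jensen's inequality and induction on $j$,
$$\mathbb E\max(B_1,\dots,B_j)\ge\mathbb E\max(r_{j-1},B_j)=r_{j-1}+G_{i_j}(r_{j-1})=r_j .$$
Lemma 4 now gives $f(S)\ge r_k-k\delta\ge\Gamma_k\,\mathrm{ADAPT}-k\delta$.

*Implementation.* Let $\bar m=\max_iG_i(0)\le\mathrm{ADAPT}$, which we may assume is positive. Take $\delta=\varepsilon\bar m/k$. It suffices to evaluate $f(T)=\int_0^\infty(1-\prod_{i\in T}F_i)\,dt$ within $\delta/2$ whenever $|T|\le k$.

Put $s(t)=\sum_{i\in T}(1-F_i(t))$ and $L=2k^2\bar m^2/\delta$. The integrand lies between $s-s^2/2$ and $s$. Also $s(L)\le k\bar m/L$ and $\int_0^\infty s\le k\bar m$. So $\sum_{i\in T}G_i(L)$ approximates the integral over $[L,\infty)$ within $\delta/4$.

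On $[0,L]$ the integrand is monotone with values in $[0,1]$. A Riemann sum of mesh $\delta/4$ has error at most $\delta/4$ and uses $O(k^4/\varepsilon^2)$ points. This proves Theorem 1. ∎

## 3. The limit of the adaptivity gap

From now on, integrals without limits are over $[0,\infty)$.

Call $X\ge0$ *regular* if it has finite support and $\Pr[X=0]>0$. Its *hazard* is $h_X=-\ln F_X$, and its *price* is $\eta(X)=\int h_X$. Hazards and prices add when we take maxima of independent variables.

A *tree with budget $b$* is a finite decision tree with two properties:

- Each internal node samples a fresh regular variable and branches on its value.
- The prices along every root-to-leaf path sum to at most $b$.

The *tail* $a(t)$ of the tree is the probability that some sampled value exceeds $t$.

For $\alpha\in(0,1)$, let $\psi_\alpha(y)=-\ln(1-\alpha y)$. Call $\alpha$ *admissible* if
$$\int\psi_\alpha(a(t))\,dt\le b\quad\text{for every $b$ and every tree with budget $b$.}\tag{5}$$
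**Define $\alpha^*$ as the supremum of the admissible numbers.** Every number in $(0,1)$ below an admissible one is admissible.

Sections 4 and 5 show that $23/30\le\alpha^*\le0.777$. This section proves the other assertions of Theorem 2. Both directions use the tangent inequality
$$1-e^{-y}\le1-e^{-x}+e^{-x}(y-x).\tag{6}$$

**Proposition 5.** $\gamma_k\le\big(1+O(\sqrt{\log k/k})\big)/\alpha^*$.

*Proof.* We may assume that the variables are regular. To see this, round them as in Step 4 of Lemma 3, and set each to zero independently with a small probability. This changes $\mathrm{ADAPT}$ and $\mathrm{STAT}$ by arbitrarily little.

Write $h_i=h_{X_i}$, and let $x$ maximize
$$R(x)=\int\Big(1-e^{-\sum_ix_ih_i(t)}\Big)dt\qquad\text{over }x\in[0,1]^n,\ \ \sum_ix_i\le k .$$
Put $\Lambda=\sum_ix_ih_i$ and $w=e^{-\Lambda}$.

*Comparison with $\mathrm{ADAPT}$.* First-order optimality gives, for every $T$ with $|T|\le k$,
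$$\sum_{i\in T}\int wh_i\le\int w\Lambda=:b .$$
The map $W(t)=\int_0^tw$ is an increasing bijection of $[0,\infty)$, and $\eta(W(X_i))=\int wh_i$. So an optimal adaptive policy, with each $X_i$ replaced by $W(X_i)$, is a tree with budget $b$.

Let $a$ be the tail of the policy's original maximum, and let $\alpha$ be admissible. Changing variables in (5) gives $\int w\,\psi_\alpha(a)\le\int w\Lambda$. By (6),
$$\alpha\,\mathrm{ADAPT}=\int\big(1-e^{-\psi_\alpha(a)}\big)\le\int(1-w)+\int w\,\big(\psi_\alpha(a)-\Lambda\big)\le R(x).$$
Hence $\alpha^*\mathrm{ADAPT}\le R(x)$.

*Comparison with $\mathrm{STAT}$.* Fix $\varepsilon\in(0,1)$ and $m=\lceil\varepsilon^{-1}\ln(1/\varepsilon)\rceil$. Add zero variables if $n<m$. Let $\theta_i=\min\{t\ge0:F_i(t)\ge1-\varepsilon\}$. Let $K$ consist of $m$ indices with the largest $\theta_i$, and put $\theta=\min_{i\in K}\theta_i$. Form a random set $T$ that contains $K$ and contains each $i\notin K$ independently with probability $x_i$.

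- For $t<\theta$, every $i\in K$ has $F_i(t)<1-\varepsilon$. So $\Pr[\max_{i\in T}X_i\le t]\le(1-\varepsilon)^m\le\varepsilon$.
- For $t\ge\theta$, every $i\notin K$ has $F_i(t)\ge1-\varepsilon$, and hence $1-F_i(t)\ge(1-\varepsilon)h_i(t)$. So $\Pr[\max_{i\in T}X_i\le t]\le e^{-(1-\varepsilon)\Lambda(t)}$.

In both cases, $\Pr[\max_{i\in T}X_i>t]\ge(1-\varepsilon)(1-e^{-\Lambda(t)})$. Thus $\mathbb Ef(T)\ge(1-\varepsilon)R(x)$.

If $|T|>k$, a uniformly random $k$-subset of $T$ contains a maximizer with probability at least $k/|T|$. So always $f(T)\le\max(1,|T|/k)\,\mathrm{STAT}$. The mean and variance of $|T\setminus K|$ are at most $k$, so $\mathbb E(|T|-k)^+\le m+\sqrt k$. Therefore
$$(1-\varepsilon)R(x)\le\Big(1+\frac{m+\sqrt k}{k}\Big)\mathrm{STAT}.$$
Take $\varepsilon=\sqrt{\ln k/k}$. ∎

The converse writes a variable as a maximum of many i.i.d. pieces. This device is familiar from prophet inequalities [7, 9].

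**Proposition 6.** $\liminf_{k\to\infty}\gamma_k\ge1/\alpha^*$.

*Proof.* Let $\alpha^*<\alpha<1$. Choose a tree with budget $b>0$, depth $d$ and tail $a$ such that $\int\psi_\alpha(a)>b$. Take any $k>d$ large enough that $kb/(k-d)\le\int\psi_\alpha(a)$.

Replace the variable $X$ at each node by $m=\max(1,\lceil(k-d)\eta(X)/b\rceil)$ independent pieces, each with distribution function $F_X^{1/m}$. Their maximum has the law of $X$. Each piece has price at most $b/(k-d)$, and each path contains at most $(k-d)+d=k$ pieces.

Apply the increasing map $U(z)=\int_0^z dt/(1-\alpha a(t))$ to all the pieces. These variables, together with $k$ zero variables, form our instance. Following the tree shows that
$$\mathrm{ADAPT}\ge\int\frac{a}{1-\alpha a}>0 .$$
Now take any $k$-set $T$, and let $\Lambda$ be its total hazard before applying $U$. Then $\int\Lambda\le kb/(k-d)\le\int\psi_\alpha(a)$. By (6) with $x=\psi_\alpha(a)$,
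$$f(T)=\int\frac{1-e^{-\Lambda}}{1-\alpha a}\le\int\frac{\alpha a}{1-\alpha a}+\int\big(\Lambda-\psi_\alpha(a)\big)\le\alpha\,\mathrm{ADAPT}.$$
So $\gamma_k\ge1/\alpha$ for all large $k$. Let $\alpha\downarrow\alpha^*$. ∎

## 4. The number 23/30 is admissible

In this section,
$$\alpha=\tfrac{23}{30},\qquad\beta=1-\alpha=\tfrac7{30},\qquad\sigma=0.95\,\alpha=\tfrac{437}{600},\qquad\psi=\psi_\alpha .$$
We prove (5) by induction on the tree, using an explicit potential. Define
$$\chi(y)=\psi(y)+(1-y)\psi'(y),\qquad c(\mu)=\alpha+\sigma(1-e^{-\mu}).$$

**Lemma 7.** If $a$ is the tail of a tree with budget $b$, and $0\le r<v$, then
$$\int_r^v\chi(a(t))\,dt\le(v-r)\,c(b/v).$$

*Proof.* We first show that $\chi(y)\le\alpha+\sigma y$ on $[0,1]$. With $w=1-\alpha y\in[\beta,1]$,
$$\alpha+\sigma y-\chi(y)=\phi(w):=0.95(1-w)+\ln w+\beta/w-\beta .$$
We have $\phi'(w)=-(0.95w^2-w+\beta)/w^2$. So $\phi$ decreases, then increases, then decreases. Its minimum is attained at $w=1$ or at the smaller root
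$$w_-=\frac{1-\sqrt{17/150}}{1.9}=0.349131\ldots$$
Since $\phi(1)=0$ and $\phi(w_-)=0.0010\ldots>0$, the claim follows.

It remains to show that the average of $a$ over $[r,v]$ is at most $1-e^{-b/v}$. Let $\rho(z)=(1-z/v)^+$. Then $\rho(\max(z,z'))\ge\rho(z)\rho(z')$. For regular $X$, Jensen's inequality gives
$$\mathbb E\rho(X)=\frac1v\int_0^ve^{-h_X}\ge e^{-\eta(X)/v}.$$
By induction on the depth, the maximum $A$ of a tree with budget $b$ satisfies $\mathbb E\rho(A)\ge e^{-b/v}$. Equivalently, the average of $a$ over $[0,v]$ is at most $1-e^{-b/v}$. Since $a$ is nonincreasing, the same bound holds over $[r,v]$. ∎

Put $s=2.6\beta-0.1024=0.5042\ldots$ and
$$q(\lambda)=\begin{cases}0,&0\le\lambda\le1,\\(\lambda-1)^2/25,&1\le\lambda\le2.6,\\ \beta\lambda-s,&\lambda\ge2.6.\end{cases}$$
This function is continuous, nondecreasing and convex.

**Lemma 8.** For all $\mu\ge0$,
$$c(\mu)+q(\mu)\le1+\beta\mu.\tag{7}$$
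For $0\le\mu<\lambda$ with $\lambda\ne2.6$,
$$\Big(1-\frac\mu\lambda\Big)c(\mu)+q(\mu)-\frac\mu\lambda q(\lambda)\le\alpha+q'(\lambda).\tag{8}$$

*Proof.* We use the elementary inequality
$$1-e^{-x}\le\frac{2x}{2+x}\qquad(x\ge0).\tag{9}$$

*Proof of (7).* Let
$$m(\mu)=1+\beta\mu-c(\mu)=\beta\mu-0.495+\sigma e^{-\mu}.$$
For $\mu\ge2.6$ we have $m(\mu)\ge q(\mu)$, because $s>0.495$.

For $\mu\le2.6$, put $\mu_0=\ln(\sigma/\beta)=1.1382\ldots$ and $x=\mu-\mu_0<2$. Then
$$m(\mu)=\big[\beta(2+\mu_0)-\sigma\big]+\beta(e^{-x}-1+x).$$
The bracket exceeds $0.0039$. Also $e^{-x}-1+x\ge x^2/4$, by Taylor's formula for $x\le0$ and by (9) for $0\le x\le2$. Hence $m(\mu)\ge0.0039+0.058x^2$. On the other hand,
$$q(\mu)\le\frac{(x+\mu_0-1)^2}{25}\le\frac{\frac43x^2+4(\mu_0-1)^2}{25}\le0.054x^2+0.0032 .$$
This proves (7).

*Proof of (8).* If $\lambda>2.6$, the left side equals
$$c(\mu)+q(\mu)-\beta\mu-\frac\mu\lambda\big(c(\mu)-s\big).$$
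By (7) and $c(\mu)\ge\alpha>s$, this is at most $1=\alpha+q'(\lambda)$.

Now let $\lambda<2.6$. Convexity and $q(0)=0$ give $q(\mu)\le(\mu/\lambda)q(\lambda)$. By (9) and $\sigma\le\alpha$,
$$\Big(1-\frac\mu\lambda\Big)c(\mu)-\alpha\le\alpha\,\frac{2(\lambda-1)\mu-3\mu^2}{\lambda(2+\mu)} .$$
For $\lambda\le1$ this is at most $0=q'(\lambda)$. For $1<\lambda<2.6$, the numerator is at most $(\lambda-1)^2/3$. So the expression is at most
$$\frac{\alpha(\lambda-1)^2}{6\lambda}\le\frac{23}{180}\cdot\frac8{13}\,(\lambda-1)\le\frac2{25}(\lambda-1)=q'(\lambda).\qquad∎$$

Define the potential
$$J(0,b)=b,\qquad J(r,b)=\alpha b+r\,q(b/r)\quad(r>0).$$
It is nonnegative, and it is nondecreasing and Lipschitz in $b$. For $0\le r<v$ and almost every $b>0$,
$$(v-r)\,c(b/v)+J(v,b)-J(r,b)\le v\,\partial_bJ(r,b).\tag{10}$$
Indeed, divide by $v$ and put $\mu=b/v$. For $r=0$ this is (7). For $r>0$ it is (8) with $\lambda=b/r$.

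**Proposition 9.** Every tree with budget $b$ satisfies $\int_r^\infty\psi(a)\le J(r,b)$ for all $r\ge0$. In particular, taking $r=0$, the number $23/30$ is admissible.

*Proof.* A regular variable with support $0=z_0<z_1<\dots<z_m$ has the law of a maximum of independent coins. The $j$-th coin has value $z_j$ and is zero with probability $F(z_{j-1})/F(z_j)$. Prices add, so we may assume that every node samples a coin.

We induct on the depth. At depth $0$ the integral vanishes. Otherwise, let the root coin equal $v>0$ with probability $1-e^{-H}$, so that its price is $vH$. Both subtrees have budget $b_0=b-vH$. Let $a_0$ and $a_1$ be the tails of the failure and success subtrees, not counting the root coin.

If $v\le r$, then $a=e^{-H}a_0+(1-e^{-H})a_1$ on $[r,\infty)$. Convexity of $\psi$ and induction give $\int_r^\infty\psi(a)\le J(r,b_0)\le J(r,b)$.

Suppose that $v>r$. For $x\in[0,H]$, change the root's success probability to $1-e^{-x}$. This gives a tree with budget $b_x=b_0+vx$ and tail
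$$a^x=e^{-x}a_0+(1-e^{-x})\tilde a,$$
where $\tilde a=1$ on $[0,v)$ and $\tilde a=a_1$ on $[v,\infty)$. Note that $\partial_xa^x=\tilde a-a^x$. Put $Z(x)=\int_r^\infty\psi(a^x)$. Then
$$\begin{aligned}
Z'(x)&=\int_r^v\psi'(a^x)(1-a^x)+\int_v^\infty\psi'(a^x)(a_1-a^x)\\
&\le\int_r^v\chi(a^x)+\int_v^\infty\psi(a_1)-Z(x)\\
&\le(v-r)\,c(b_x/v)+J(v,b_x)-Z(x).
\end{aligned}$$
The first inequality uses convexity of $\psi$. The second uses Lemma 7, the induction hypothesis, and $b_0\le b_x$.

By (10), the Lipschitz function $\Delta(x)=Z(x)-J(r,b_x)$ satisfies $\Delta'\le-\Delta$ almost everywhere. So $e^x\Delta(x)$ is nonincreasing. By induction $\Delta(0)\le0$, and hence $\Delta(H)\le0$. ∎

## 5. The number 0.777 is not admissible

Let $\alpha=0.777$, $u=0.1$ and $v=0.55$. Let $N$ be a multiple of $5$, and let $L>v$. A *$z$-step* samples a coin with value $z$ and success probability $1-e^{-1/(Nz)}$. Its price is $1/N$.

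Consider the following tree with budget $1$. It takes at most $N$ steps in total.

1. Take $v$-steps until one succeeds or $4N/5$ steps have been taken.
2. If none succeeded, take $u$-steps until one succeeds, and then return to $v$-steps.
3. As soon as any $v$-step succeeds, spend the whole remaining budget $\xi$ on one coin with value $L$, and stop. This coin succeeds with probability $1-e^{-\xi/L}$.

Set $\xi=0$ if no $v$-step succeeds.

As $N\to\infty$, the budget needed for a $z$-step to succeed converges in law to an exponential variable with mean $z$. Let $p=e^{-16/11}$ be the limiting probability of reaching stage 2. The tail of the tree converges on $[0,u)$ to
$$y_1=1-pe^{-2}=0.96839\ldots$$
On $[u,v)$ it converges to
$$y_2=1-p\,\frac{ve^{-0.2/v}-ue^{-0.2/u}}{v-u}=0.80863\ldots$$
The fraction here is the probability that independent exponentials with means $u$ and $v$ sum to more than $0.2$.

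In the limit, the expected budget spent on $z$-steps equals $z$ times the expected number of successful $z$-steps. Therefore
$$\mathbb E\xi\ \longrightarrow\ \bar\xi=1-vy_2-up(1-e^{-2})=0.53506\ldots$$
On $[v,L)$ the tail is $\mathbb E(1-e^{-\xi/L})$. Use $\psi_\alpha(y)\ge\alpha y$ on this interval, and let $N\to\infty$ and then $L\to\infty$. We obtain
$$\begin{aligned}
\liminf\int\psi_\alpha(a)&\ge u\,\psi_\alpha(y_1)+(v-u)\,\psi_\alpha(y_2)+\alpha\bar\xi\\
&>0.1396+0.4453+0.4157>1 .
\end{aligned}$$
So (5) fails for some finite $N$ and $L$. Hence $\alpha^*\le0.777$, and $1/\alpha^*>1.287$. Together with Propositions 5, 6 and 9, this proves Theorem 2. ∎

## 6. What remains open

The limit $1/\alpha^*$ is characterized exactly, but its numerical value is determined here only to within $0.018$. I also do not know whether $\gamma_k\le1/\alpha^*$ for every $k$. If so, the bound $30/23$ would hold for all $k$.
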